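\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\g}{\widetilde{g}}
\newcommand{\iu}{\boldsymbol{i}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf $C_1$-cofiniteness and the convergence of products of twisted intertwining operators in finite orbifold conformal field theory}
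\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a product of $N\geq 2$ twisted intertwining operators whose external modules are twisted by automorphisms $g_0,\dots,g_{N+1}$ generating a finite, possibly nonabelian, group. We prove that $C_1$-cofiniteness and discrete grading of the modules guarantee convergence, for every vertex operator algebra $V$ of CFT type, if and only if $\sum_i(1-1/o(g_i))<2$. When this inequality holds, the product extends analytically with regular singularities, and only the in-state modules need to be cofinite. When it fails, we construct a product among $C_1$-cofinite modules that diverges at every point.

The convergence statement is a case of a theorem for arbitrary $g_i$, whose cofiniteness hypothesis is determined by the Chevalley--Weil formula. For $N=2$, this theorem shows that the weight-one space is the only obstruction: $C_1$-cofiniteness of the four external modules suffices, for example, whenever the group acts trivially on $V_{(1)}$.
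\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The chiral genus-zero correlation functions of an orbifold conformal field theory are built from the multi-series
\begin{equation}\label{eq:product}
\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle ,
\end{equation}
where $w_i$ lies in a $g_i$-twisted module $W_i$ for a vertex operator algebra $V$, and the $\Y_i$ are twisted intertwining operators \cite{H2,DH}. Without twists, Huang proved that these series converge when the modules are $C_1$-cofinite and discretely graded \cite{H1,H3}. Tan extended Huang's method to twisted modules \cite{T1,T2}. His main result \cite[Theorem 7.3]{T2} gives convergence for a finite abelian group when the in-state and intermediate modules are $C_2$-cofinite if twisted and $C_1$-cofinite if untwisted. If at most two of the $g_i$ are nontrivial, he needs only $C_1$-cofiniteness. Whether $C_1$-cofiniteness is always enough is left open in \cite[Remark 5.3]{T2}. The question matters because the basic twisted modules of Heisenberg and universal affine vertex operator algebras are $C_1$-cofinite but not $C_2$-cofinite.

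For nonabelian finite groups, Du \cite{Du} has derived relations among products of two operators using branched covers. Xu \cite{X} has proved convergence, and constructed the $G$-crossed tensor category, for strongly rational $V$. If $V$ is simple and $C_2$-cofinite, Riesen's theorem \cite{R} on fixed-point subalgebras reduces convergence to the untwisted case. These convergence results assume that $V$ is $C_2$-cofinite.

This paper answers Tan's question for every finite group, through three results. First, Theorem~\ref{thm:main} proves convergence, analytic extension and regularity of singularities for all $N$, under a cofiniteness condition that depends on how the group acts on $V$. It contains Theorem 7.3 and Proposition 7.4 of \cite{T2}, and it places no cofiniteness condition on the intermediate modules.

Second, Corollary~\ref{cor:C1} lists cases where this condition is just $C_1$-cofiniteness. This is so for every $V$ when
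\begin{equation}\label{eq:spherical}
\sum_{i=0}^{N+1}\Big(1-\frac1{o(g_i)}\Big)<2 .
\end{equation}
Besides Tan's case, \eqref{eq:spherical} allows three twisted modules, with orders $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and any number of untwisted ones. For arbitrary orders and at most four twisted modules, a numerical condition on $V_{(1)}$ is enough if $W_0$ is $C_1$-cofinite too.

Third, Theorem~\ref{thm:diverge} shows that \eqref{eq:spherical} is sharp. For $N\geq2$ and \emph{every} tuple $(g_i)$ violating it, some product diverges everywhere although all external and intermediate modules are $C_1$-cofinite and discretely graded. Proposition~\ref{prop:affine} shows that this happens even for irreducible modules of a simple affine vertex operator algebra with an involution.

We keep Huang's strategy of lowering weights to get a finitely generated module, and his way of avoiding a condition on $W_0$ \cite{H3}. The use of covering curves goes back to \cite{DFMS,FS}; see also \cite{Gu,Du,X}. Xu, too, deduces convergence from the regularity of a connection. To get regularity under our weaker hypotheses, we prove a uniform estimate for functions on a degenerating cover (Lemma~\ref{lem:estimate}).

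Sections~\ref{sec:notation}--\ref{sec:setting} contain the conventions, definitions and hypotheses. Section~\ref{sec:comp} proves the identities satisfied by \eqref{eq:product}, Section~\ref{sec:DE} turns them into differential equations, and Section~\ref{sec:bound} proves that these equations are regular. Convergence is proved in Section~\ref{sec:conv}, and the divergent products are constructed in Section~\ref{sec:examples}.

\section{Notation and conventions}\label{sec:notation}

Throughout, $V=\C\mathbf 1\oplus V_+$, with $V_+=\coprod_{d\geq1}V_{(d)}$, is a vertex operator algebra of CFT type with conformal vector $\omega$. An operator $g$ of finite order $o(g)$ is written $g=e^{2\pi\iu\mathcal S_g}$, where $\mathcal S_g$ is semisimple with eigenvalues in $[0,1)$.

All twisted modules are direct sums of generalized $L(0)$-eigenspaces, and the real parts of their weights are bounded below. A module is \emph{discretely graded} if the vectors with $\Re\wt w\leq K$ span a finite-dimensional space for each $K$. On a $g$-twisted module, $Y(u,x)=\sum_{n\in\alpha+\Z}u_nx^{-n-1}$ if $\mathcal S_gu=\alpha u$, and $u_n$ has weight $\wt u-1-n$. If $\mathcal S_ga=\alpha a$, the twisted Jacobi identity gives
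\begin{equation}\label{eq:borcherds}
\sum_{j\geq0}\binom\alpha j(a_{j-k}b)_{n-j}
=\sum_{j\geq0}(-1)^j\binom{-k}j\big(a_{\alpha-k-j}b_{n-\alpha+j}-(-1)^kb_{n-\alpha-k-j}a_{\alpha+j}\big).
\end{equation}
We write $W'$ for the contragredient and $^*$ for adjoints. A superscript $(i)$ makes an operator act on the $i$th tensor factor.

Let $M^N=\{z\in(\C^\times)^N:z_i\neq z_j\text{ for }i\ne j\}$, and let $\D$ be the open unit disk. We use two results of Deligne \cite[Chapter II, \S\S1, 4, 5]{De} on an algebraic vector bundle $\M$ with flat connection over a smooth affine variety $S$.
\begin{itemize}
\item[(D1)] Let $\overline S$ be a normal compactification. Suppose that each boundary divisor has a nonempty open subset crossed by a family of transversal disks, on each of which the horizontal sections of $\M^*$ grow at most polynomially in sectors. Then $\M$ is regular.
\item[(D2)] Let $\M$ be regular, and let $(\D^\times)^k\to S$ be a map that pulls regular functions back into $\mathcal O=\mathcal O(\D^k)[(\eta_1\cdots\eta_k)^{-1}]$. Then $\mathcal O\otimes\M$ has a basis in which every $\eta_i\partial/\partial\eta_i$ acts by a constant matrix.
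\end{itemize}

\section{Twisted intertwining operators for finite groups}\label{sec:TIO}

Let $g_0,\dots,g_{N+1}$ generate a finite group $G$, with $g_0g_1\cdots g_{N+1}=1$. Take $z_0=\infty$ and real points $z_1>\dots>z_{N+1}=0$. A \emph{section} of a finite-dimensional $G$-module $U$ is a $U$-valued algebraic function $f(\zeta)$ on the lower half-plane with two properties. It continues holomorphically along all paths avoiding the $z_i$, and a small counterclockwise circuit around $z_i$, $i\geq1$, changes it into $g_if$. Equivalently, it is an equivariant rational function on the Galois cover $X\to\mathbb P^1$ with these monodromies, with poles only over the $z_i$. Sections for other configurations are defined by moving the points.

We expand sections in Puiseux series, with $\arg\zeta,\arg(\zeta-z_i)\in(-\pi,0)$. The least exponent of $\zeta-z_i$ (of $1/\zeta$ if $i=0$) is $\ord_{z_i}f$. It is an integer if $g_i=1$. Given an integer $d$, which will be the weight of $U$, we name the coefficients of sections $f$ of $U$ and $F$ of $U^*$ as follows:
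\begin{align*}
f&=\sum_nf_{i,n}(\zeta-z_i)^n,&F&=\sum_nF_{i,n}(\zeta-z_i)^{-n-1}&&(i\geq1),\\
f&=\sum_nf_{0,n}\zeta^{2d-2-n},&F&=-\sum_nF_{0,n}\zeta^{n+1-2d}.
\end{align*}
Then $g_if_{i,n}=e^{2\pi\iu n}f_{i,n}$, and this is understood whenever we prescribe coefficients. The residue of $F(f)\,d\zeta$ at $z_i$ is $\sum_nF_{i,n}(f_{i,n})$. Define
\begin{equation}\label{eq:h}
h(U)=\sum_{i=0}^{N+1}\tr_U\mathcal S_{g_i}-\dim U+\dim U^G .
\end{equation}
The next lemma is classical, and holds for any configuration and any finite monodromy group. Part (b) is the Chevalley--Weil formula.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(a)] A nonzero section $F$ has $\sum_i\ord_{z_i}F\leq0$.
\item[(b)] The sections $F$ of $U^*$ with $\ord_\infty F>1$ and $\ord_{z_i}F>-1$ for $i\geq1$ form a space of dimension $h(U)$.
\item[(c)] Let $\Lambda_0,\dots,\Lambda_{N+1}$ be half-lines bounded above. A finitely supported family $(f_{i,n})_{n\in\Lambda_i}$ consists of the corresponding coefficients of a section if and only if $\sum F_{i,n}(f_{i,n})=0$ for every section $F$ such that $F_{i,m}=0$ whenever $m\notin\Lambda_i$.
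\end{enumerate}
\end{lemma}

\begin{proof}
For generic $u\in U$, the product $\prod_{g\in G}F(gu)$ is a nonzero rational function. Its only possible poles are the $z_i$, where its order is at least $|G|\ord_{z_i}F$. This gives (a). Part (c) is Serre duality on $X$, averaged over $G$. The bounded local sections of $U$ form a vector bundle on $\mathbb P^1$ of degree $-\sum_i\tr\mathcal S_{g_i}$, with $H^0=U^G$. By Riemann--Roch its $H^1$ has dimension $h(U)$, and by (c) with $d=1$ this $H^1$ is dual to the space in (b).
\end{proof}

Thus $h$ is additive, with values in $\Z_{\geq0}$. The number
\[
h(\C[G])=1+\frac{|G|}2\Big(\sum_i\big(1-1/o(g_i)\big)-2\Big)
\]
is the genus of $X$. So \eqref{eq:spherical} says that $X$ has genus zero, or equivalently that $h(U)=0$ for all $U$.

\begin{definition}\label{def:TIO}
Let $W_1,W_2,W_3$ be twisted by elements $g_1,g_2,g_1g_2$ of a finite group $G\subseteq\Aut V$. A \emph{twisted intertwining operator} is a linear map $\Y:W_1\otimes W_2\to W_3\{x\}[\log x]$ of the form
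\[
\langle w_3',\Y(w_1,x)w_2\rangle=\Phi\big(x^{L(0)}w_3',x^{-L(0)}w_1,x^{-L(0)}w_2\big),
\]
where the trilinear form $\Phi$ has the following duality property. For each finite-dimensional $G$-submodule $U\subseteq V$ and all $w_1,w_2,w_3'$, the series
\[
\Phi(Y(u,\zeta)^*w_3',w_1,w_2),\quad\Phi(w_3',Y(u,\zeta-1)w_1,w_2),\quad\Phi(w_3',w_1,Y(u,\zeta)w_2)\qquad(u\in U)
\]
are the expansions at $\infty,1,0$ of one section of $U^*$ for the triple $((g_1g_2)^{-1},g_1,g_2)$.
\end{definition}

\begin{remark}
This agrees with the notion in \cite{DH}, and hence with that in \cite{T2} when $g_1,g_2$ commute. Our conditions are the $L(0)$-conjugation formula and the duality axiom at $z_2=1$. Conversely, they imply the $L(-1)$-derivative property, by the residue theorem for the section $\zeta\omega$. For the axiom of \cite{DH} on several insertions, take $u_i\in U$ and $m$ large, and consider
\[
\prod_{i<j}(\zeta_i-\zeta_j)^m\,\langle w_3',Y(u_1,\zeta_1)\cdots Y(u_k,\zeta_k)\Y(w_1,1)w_2\rangle .
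\]
The order of the vertex operators is immaterial. Moving the $i$th one to the far right shows that, in $\zeta_i$, all coefficients are sections with uniformly bounded poles at $0$ and $1$. Moving it to the far left bounds their poles at $\infty$. So they lie in a finite-dimensional space. Hence the series is a finite sum of products of algebraic functions of one variable, and the axiom follows.
\end{remark}

\section{The setting}\label{sec:setting}

Let $g_0,\dots,g_{N+1}\in\Aut V$ and $G$ be as above, and let $r$ be the number of indices $i$ with $g_i\neq1$. Put $\g_i=g_{i+1}\cdots g_{N+1}$. As in \cite{T2}, we take $g_i$-twisted modules $W_i$ and $\g_i$-twisted modules $\W_i$, with $W_0=\W_0'$ and $W_{N+1}=\W_N$, and twisted intertwining operators
\[
\Y_i:W_i\otimes\W_i\to\W_{i-1}\{x\}[\log x],\qquad i=1,\dots,N.
\]
The \emph{external} modules $W_0,\dots,W_{N+1}$ are assumed to be discretely graded; those with $i\geq1$ are the \emph{in-state} modules. Nothing more is assumed about the \emph{intermediate} modules $\W_1,\dots,\W_{N-1}$.

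\begin{definition}
Let $P\subseteq V_+$ be a graded $G$-submodule and $W$ a module twisted by an element of $G$. Let $C(P,W)$ be spanned by the vectors $u_nw$, $w\in W$, such that
\[
u\in V_+\text{ and }n\leq-1,\qquad\text{or}\qquad u\in P\text{ and }n<0 .
\]
We call $W$ \emph{$P$-cofinite} if $\dim W/C(P,W)<\infty$.
\end{definition}

The spaces $C_k(W)$ of \cite{T2} are spanned by the vectors $u_{\alpha-k}w$ with $u\in V_+$ and $\mathcal S_gu=\alpha u$. Since $(L(-1)u)_n=-nu_{n-1}$,
\begin{equation}\label{eq:compare}
C_k(W)\subseteq C(0,W)\subseteq C(P,W)\subseteq C(V_+,W)=C_1(W)\qquad(k\geq2).
\end{equation}
If $W$ is untwisted, then $C(P,W)=C_1(W)$ for every $P$.

\begin{lemma}\label{lem:strong}
If $P$ strongly generates $V$, then $C(P,W)=C_1(W)$.
\end{lemma}

\begin{proof}
The space $V_+$ is spanned by vectors $a_{-k}b$ with $a\in P$ and $k\geq1$. Take $n<0$ in \eqref{eq:borcherds}. Every term other than $(a_{-k}b)_n$ begins with a negative mode of $a$ or with a mode of index less than $-1$. Such terms map $W$ into $C(P,W)$.
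\end{proof}

Let $P_0$ be the sum of all homogeneous irreducible $G$-submodules $U\subseteq V_+$ with $h(U)=0$. In Sections~\ref{sec:DE} and~\ref{sec:bound} we assume one of the following.
\begin{enumerate}
\item[(i)] $P=P_0$, and $W_1,\dots,W_{N+1}$ are $P$-cofinite.
\item[(ii)] $P=P_0+\coprod_{d\geq\max(1,r/2)}V_{(d)}$, and $W_0,\dots,W_{N+1}$ are $P$-cofinite.
\end{enumerate}

\section{Computations}\label{sec:comp}

By the theory of Hurwitz spaces, the covers $X$ form a smooth projective family $\mathcal X\to S$ over a connected finite \'etale cover $S$ of $M^N$ (see \cite{Du}). We enlarge $S$ so that the points over the $z_i$ and the local coordinates singled out in Section~\ref{sec:TIO} are defined over $S$. Let $R$ be the coordinate ring of $S$. A \emph{section over $S$} is an equivariant $U$-valued regular function on the complement in $\mathcal X$ of the points over the $z_i$. Its coefficients lie in $R\otimes U$.

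Put $q_i=z_{i+1}/z_i$ for $1\leq i<N$. In the coordinates $(z_1,q)$, the region $|z_1|>\dots>|z_N|>0$ is $\C^\times\times(\D^\times)^{N-1}$. Let $\mathcal F$ be the space of formal series in complex powers of these coordinates, with coefficients polynomial in their logarithms, such that finitely many powers of $z_1$ occur and the exponents of the $q_i$ have real parts bounded below. Puiseux expansion makes $\mathcal F$ an $R$-module.

A weight $\nu$ of $\W_i$ contributes the factor $q_i^\nu$ to \eqref{eq:product}. So \eqref{eq:product} defines an $R$-linear map
\[
\phi:R\otimes W_0\otimes\dots\otimes W_{N+1}\to\mathcal F .
\]
For $u\in V_{(d)}$, let $u_{[n]}=u_n$ on $W_i$ if $i\geq1$, and let $u_{[n]}=-(u_{2d-2-n})^*$ on $W_0$. In both cases $u_{[n]}$ has weight $d-1-n$. A section $f$ of $U\subseteq V_{(d)}$ acts on $w=w_0\otimes\dots\otimes w_{N+1}$ by the finite sum
\begin{equation}\label{eq:action}
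f\cdot w=\sum_{i=0}^{N+1}\sum_n(f_{i,n})^{(i)}_{[n]}\,w .
\end{equation}

\begin{proposition}\label{prop:ward}
For every section $f$ over $S$, we have $\phi(f\cdot w)=0$.
\end{proposition}

\begin{proof}
For $0\leq i\leq N$, expand $f=\sum_mf_m\zeta^m$ in the ratios of consecutive variables in the region $\cdots>|z_i|>|\zeta|>|z_{i+1}|>\cdots$. Let $\phi_i$ be the series obtained from $\phi(w)$ by inserting the operator $\sum_m(f_m)_m$ on $\W_i$. Then $-\phi_0$ and $\phi_N$ are the images of the terms $i=0$ and $i=N+1$ of \eqref{eq:action}.

The other $\phi_i$ are also well defined. A monomial $(\zeta/z_i)^k(z_{i+1}/\zeta)^l$ sends weight $\nu$ to weight $\nu+d-1-k+l$, and contributes $q_i^{\nu+l}$ up to a fixed power. Since $k$, $l$ and the real parts of both weights are bounded below, each coefficient of $\phi_i$ is a finite sum.

Now fix $1\leq i\leq N$ and put $\xi=\zeta/z_i$. For any small $\varepsilon$, the algebraic function $f$ is finite and unbranched on the product region
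\[
\varepsilon<|\xi|<\varepsilon^{-1},\quad\xi\neq1,\qquad z_i\neq0,\qquad0<|q_j|<\varepsilon .
\]
Expand it there in monomials in $z_i$ and the $q_j$. The coefficients are independent of $\varepsilon$, so they are multivalued holomorphic functions of $\xi\in\C\setminus\{0,1\}$. Their monodromies at $1$ and $0$ are $g_i$ and $\g_i$. Their expansions at $\infty$, $1$ and $0$ are read off from the expansions of $f$ that define $\phi_{i-1}$, the $f_{i,n}$ and $\phi_i$, respectively. In particular their poles have finite order, so they are sections for the triple $(\g_{i-1}^{-1},g_i,\g_i)$.

Pair each of these sections with the sections given by Definition~\ref{def:TIO} for $\Y_i$, apply the residue theorem, and conjugate by $z_i^{L(0)}$. Summing over monomials shows that $\phi_{i-1}-\phi_i$ is the image of the $i$th term of \eqref{eq:action}. The sum over $i$ telescopes to zero.
\end{proof}

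Taking $f=(\zeta-c)\omega$ with $c\in\C$, we find that $\phi$ annihilates the image of
\begin{equation}\label{eq:virasoro}
\sum_{i=1}^{N+1}\big((z_i-c)L(-1)^{(i)}+L(0)^{(i)}\big)-L(0)^{(0)}+cL(1)^{(0)} .
\end{equation}

\section{Differential equations}\label{sec:DE}

Under (ii), let $T=W_0\otimes\dots\otimes W_{N+1}$. Under (i), fix $K$, and replace $W_0$ in this product by the span of its vectors with $\Re\wt w_0\leq K$. For a tensor $w$ of homogeneous vectors, put $\sigma(w)=\Re\sum_i\wt w_i$. Below any bound, $\sigma$ takes finitely many values.

Decompose $V_+$ into homogeneous irreducible $G$-modules; $P$ is the sum of some of them. A summand $U\subseteq V_{(d)}$ has
\[
\text{\emph{type I} if }U\not\subseteq P,\qquad\text{\emph{type II} if }h(U)=0,\qquad\text{\emph{type III} otherwise.}
\]
Type III occurs only under (ii), with $3\leq r\leq2d$. We attach half-lines $\Lambda_i$ to $U$:
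\[
\Lambda_i=\{n\leq-1\}\text{ for type I},\qquad\Lambda_i=\{n<0\}\text{ for types II and III},
\]
with one exception: under (i), we take $\Lambda_0=\{n<2d-2\}$. For a section $F$ of $U^*$, the vanishing of all $F_{i,m}$ with $m\notin\Lambda_i$ amounts to the following bounds.
\begin{equation}\label{eq:orders}
\begin{array}{l|c|c|c}
&\ord_{z_i}F,\ i\geq1&\ord_\infty F\text{ under (i)}&\ord_\infty F\text{ under (ii)}\\\hline
\text{type I}&\geq0&>1&\geq2d\\
\text{types II, III}&>-1&>1&>2d-1
\end{array}
\end{equation}

\begin{lemma}\label{lem:exist}
Any finitely supported family $(f_{i,n})_{n\in\Lambda_i}$ consists of the corresponding coefficients of a section of $U$ over $S$.
\end{lemma}

\begin{proof}
On each fiber, a section $F$ satisfying \eqref{eq:orders} is zero. For types I and II this follows from Lemma~\ref{lem:classical}(a) and (b), respectively. For type III, the orders are integers where $g_i=1$, so their sum exceeds $2d-r\geq0$ and (a) applies.

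The local sections with $f_{i,n}=0$ for all $n\in\Lambda_i$ form a vector bundle $\mathcal E$ on $S\times\mathbb P^1$. By Lemma~\ref{lem:classical}(c), its $H^1$ vanishes on every fiber. Since $S$ is affine, cohomology and base change give $H^1(S\times\mathbb P^1,\mathcal E)=0$, which proves the lemma.
\end{proof}

Call $u^{(i)}_{[n]}$ a \emph{reducing operator} if $u$ lies in a summand $U$, $g_iu=e^{2\pi\iu n}u$ and $n\in\Lambda_i$, where $i=0$ is allowed only under (ii).

\begin{lemma}\label{lem:span}
There is $M$ such that every tensor of homogeneous vectors in $T$ with $\sigma>M$ is a sum of tensors $u^{(i)}_{[n]}w$ of the same weights, where $w\in T$ and $u^{(i)}_{[n]}$ is reducing.
\end{lemma}

\begin{proof}
If $\sigma$ is large, one of the factors assumed to be cofinite has large weight, and so lies in $C(P,W_i)$. This finishes the proof if $i\geq1$. On $W_0$, the formula for contragredient vertex operators reads
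\[
u_n=(-1)^{d+1}\sum_{k\geq0}\frac1{k!}(L(1)^ku)_{[n-k]} .
\]
If $n<0$ and $k\geq1$, then $n-k<-1$, so the $k$th term is zero or a sum of reducing operators.
\end{proof}

Let $B$ be a basis, consisting of tensors of homogeneous vectors, of the finite-dimensional part of $T$ with $\sigma\leq M$.

\begin{theorem}\label{thm:DE}
The $R$-module $\M=\phi(R\otimes T)$ is generated by $\phi(B)$. With the operators $\partial/\partial z_i$, it is a vector bundle with flat connection on $S$.
\end{theorem}

\begin{proof}
Given a reducing operator $u^{(i)}_{[n]}$, use Lemma~\ref{lem:exist} to choose $f$ with $f_{i,n}=u$ and all other prescribed coefficients zero. Then $f\cdot w-u^{(i)}_{[n]}w$ is an $R$-linear combination of tensors $v^{(j)}_{[m]}w$ with $v\in U$ and $m\notin\Lambda_j$. These have $m>n$, and hence smaller $\sigma$. Under (i) they remain in $T$, because $v^{(0)}_{[m]}$ has weight $d-1-m\leq1-d\leq0$. Proposition~\ref{prop:ward}, Lemma~\ref{lem:span} and induction on $\sigma$ give the first claim.

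We have $\partial\phi(w)/\partial z_i=\phi(L(-1)^{(i)}w)$, so $\M$ is closed under differentiation. A coherent sheaf with a connection on a smooth variety is locally free.
\end{proof}

Let $\psi$ be a local horizontal section of $\M^*$, and write $\psi(w)$ for its value on $\phi(w)$. Then
\begin{equation}\label{eq:psi}
\frac{\partial\psi(w)}{\partial z_i}=\psi(L(-1)^{(i)}w),\qquad\psi(f\cdot w)=0 .
\end{equation}
At a given point of $S$, the second identity holds for every section $f$ on that fiber, provided under (i) that $f$ is bounded at $\infty$. Indeed, removing the points over $z_1,\dots,z_{N+1}$ from $\mathcal X$, with or without those over $\infty$, leaves an affine variety. So $f$ extends to a section of the same kind over $S$.

\section{Bounding coefficients}\label{sec:bound}

We now repeat the reduction with bounds, as some of the points collide. Fix $I\subseteq\{1,\dots,N+1\}$ with $2\leq|I|\leq N$, and consider a curve
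\begin{equation}\label{eq:curve}
z_i=c+qa_i\quad(i\in I),\qquad z_j\text{ constant}\quad(j\notin I).
\end{equation}
Here the $a_i$ are distinct, the points $c$ and $z_j$ are distinct, and $c=a_{N+1}=0$ if $N+1\in I$. The small parameter $q$ ranges over a sector, on which we fix $\log q$ and a lift of the curve to $S$.

Let $r'$ be the number of $i\in I$ with $g_i\neq1$, and let $r''=r-r'$. Under (ii) with $r\geq3$, let $\kappa$ be the point of $[0,2]$ nearest to $2(r'-1)/(r-2)$. Otherwise let $\kappa=0$. Define the scales
\[
\rho_i=|q|^{\max(1,\kappa)}\quad(i\in I),\qquad\rho_j=|q|^{\max(1-\kappa,0)}\quad(j\notin I,\text{ including }j=0).
\]

\begin{lemma}\label{lem:estimate}
Let $u^{(i)}_{[n]}$ be reducing, with $u\in U\subseteq V_{(d)}$, and let $L\geq2d-2$. For small $q$ there is a section $f$ of $U$ with the following properties. It has $f_{i,n}=\rho_i^{d-1-n}u$, its other coefficients $f_{j,m}$ with $m\in\Lambda_j$ vanish, and
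\[
|f_{j,m}|\leq C\rho_j^{d-1-m}\qquad(m\notin\Lambda_j,\ m\leq L),
\]
with $C$ independent of $q$.
\end{lemma}

\begin{proof}
We use $G$-invariant Hermitian norms. Let $\theta=1$ for type I and $\theta=0$ otherwise, and put $\tau=\kappa(d-1+\theta)-\theta$. Consider sections $F$ of $U^*$ with $F_{j,m}=0$ for $m>L$. Define
\[
F^{\inn}(\xi)=q^{1+\tau}F(c+q\xi).
\]
Put $\widehat F_{j,m}=F_{j,m}$ for $j\notin I$. For $j\in I$ put $\widehat F_{j,m}=q^{\tau-m}F_{j,m}$; these are the coefficients of $F^\inn$ at $a_j$.

Remove small fixed disks around $c$ and the $z_j$, $j\notin I$, from the $\zeta$-sphere, and around $\infty$ and the $a_j$ from the $\xi$-sphere. Let $\|F\|$ be the larger of the maxima of $|F|$ and $|F^\inn|$ on these two compact sets. We claim that, for small $q$,
\begin{equation}\label{eq:apriori}
\|F\|\leq C\max_{j,\ m\notin\Lambda_j}|\widehat F_{j,m}| .
\end{equation}

\textbf{The claim implies the lemma.} Put $\delta_j=\rho_j/|q|$ for $j\in I$ and $\delta_j=\rho_j$ otherwise. Then $\delta_j\leq1$ and
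\[
\rho_j^{d-1-m}|F_{j,m}|=\rho_0^{d-1+\theta}\,\delta_j^{-(m+\theta)}\,|\widehat F_{j,m}| .
\]
We have $n+\theta\leq0$, while $m+\theta\geq0$ for $m\notin\Lambda_j$. So Cauchy's estimate and \eqref{eq:apriori} give
\[
\rho_i^{d-1-n}|F_{i,n}(u)|\leq C'\max_{j,\ m\notin\Lambda_j}\rho_j^{d-1-m}|F_{j,m}| .
\]
By the Hahn--Banach theorem there are vectors $v_{j,m}\in U$, bounded independently of $q$, such that for all these $F$
\[
F_{i,n}(\rho_i^{d-1-n}u)+\sum_j\sum_{m\notin\Lambda_j,\ m\leq L}F_{j,m}(\rho_j^{d-1-m}v_{j,m})=0 .
\]
Now apply Lemma~\ref{lem:classical}(c) to the half-lines $\{m\leq L\}$.

\textbf{Passing to a limit.} If \eqref{eq:apriori} fails, there are $q_k\to0$ and sections $F_k$ with $\|F_k\|=1$ for which the maximum in \eqref{eq:apriori} tends to zero. Near each $z_j$, $j\notin I$, and each $a_j$, subtract the finitely many terms with $m\notin\Lambda_j$. The maximum principle then shows that $F_k$ or $F_k^\inn$ is locally uniformly bounded in the punctured disk. On the annulus between the two compact sets, the function
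\[
|\zeta-c|^{1+\tau}|F_k|=|\xi|^{1+\tau}|F_k^\inn|
\]
is subharmonic and uniformly bounded on the boundary, hence uniformly bounded.

By Montel's theorem, we may assume that $F_k$ and $F_k^\inn$ converge to sections $H^\out$ and $H^\inn$ on the two spheres, not both zero. They satisfy \eqref{eq:orders} at the $z_j$ and $a_j$, respectively, and
\begin{equation}\label{eq:node}
\ord_cH^\out\geq-1-\tau,\qquad\ord_\infty H^\inn\geq1+\tau .
\end{equation}
On the annulus, the coefficient of $(\zeta-c)^{-1-\tau}$ in $F_k$ equals that of $\xi^{-1-\tau}$ in $F_k^\inn$. So the corresponding coefficients of $H^\out$ and $H^\inn$ have a common value $\beta\in U^*$. In particular, if either limit is zero, both inequalities in \eqref{eq:node} are strict. We get a contradiction by showing that both limits are zero.

\textbf{Type I.} Here $1+\tau=\kappa d$. The orders of $H^\inn$ add up to at least $\kappa d$. Those of $H^\out$ add up to at least $(2-\kappa)d$ under (ii), and to more than $1$ under (i). Both bounds are nonnegative and one is positive, so one limit vanishes by Lemma~\ref{lem:classical}(a). The other bound is then strict, and the other limit vanishes too.

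\textbf{Type II.} Take a base point on the annulus. Let $\gamma\in G$ be the monodromy around the annulus, and let $G_\inn,G_\out$ be the monodromy groups of the two spheres. They contain $\gamma$ and generate $G$. Let $h_\inn,h_\out$ be the numbers \eqref{eq:h} for the two spheres. Since $\tr\mathcal S_\gamma+\tr\mathcal S_{\gamma^{-1}}=\dim U-\dim U^\gamma$, we have
\[
0=h(U)=h_\inn+h_\out+\dim U^\gamma/(U^{G_\inn}+U^{G_\out}).
\]
So all three terms vanish.

Here $0\leq\tau\leq2d-2$. If $\tau>0$, then $H^\inn=0$ by Lemma~\ref{lem:classical}(b), so $\beta=0$. If $\tau=0$, then $\beta$ is $\gamma$-invariant, and it kills $U^{G_\inn}$ and $U^{G_\out}$ by the residue theorem on the two spheres. So again $\beta=0$. Thus \eqref{eq:node} is strict. Lemma~\ref{lem:classical}(b) now applies to $H^\inn$ and to $(\zeta-c)^{\lceil\tau\rceil}H^\out$ (recall that $\tau=0$ under (i)), and both vanish.

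\textbf{Type III.} Suppose first that $r',r''\geq1$. Since $d-1\geq(r-2)/2$, the choice of $\kappa$ gives $\tau\geq r'-1$ and $2d-2-\tau\geq r''-1$. The sums of the orders of $H^\inn$ and $H^\out$ exceed $1+\tau-r'\geq0$ and $2d-r''-1-\tau\geq0$, respectively. So both limits vanish.

If $r'=0$, then $\tau=0$ and the monodromy around the annulus is trivial. The orders of $H^\inn$ add up to at least $1$, so it vanishes. Then $\ord_cH^\out\geq0$, and the orders of $H^\out$ add up to more than $2d-r\geq0$.

If $r''=0$, then $\tau=2d-2$ and that monodromy is again trivial. The orders of $H^\out$ add up to at least $1$, so it vanishes. Then $\ord_\infty H^\inn\geq2d$, and the orders of $H^\inn$ add up to more than $2d-r\geq0$.
\end{proof}

\begin{theorem}\label{thm:regular}
The connection on $\M$ is regular.
\end{theorem}

\begin{proof}
Let $\psi$ be a horizontal section of $\M^*$ along \eqref{eq:curve}. Put $\rho(w)=\prod_j\rho_j^{\Re\wt w_j}$ and $y=(\rho(b)\psi(b))_{b\in B}$. We first show that
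\begin{equation}\label{eq:bound}
\rho(w)|\psi(w)|\leq C_w|y|
\end{equation}
for every tensor $w\in T$ of homogeneous vectors and all small $q$. This is clear if $\sigma(w)\leq M$. For a tensor $u^{(i)}_{[n]}w$ as in Lemma~\ref{lem:span}, choose $L\geq 2d-2$ such that $v^{(j)}_{[m]}w=0$ for all $v\in U$ and $m>L$. Apply \eqref{eq:psi} to the section of Lemma~\ref{lem:estimate}. Since $\rho(v^{(j)}_{[m]}w)=\rho_j^{d-1-m}\rho(w)$, this bounds the left side of \eqref{eq:bound} for $u^{(i)}_{[n]}w$ by a constant times the same quantity for finitely many tensors with smaller $\sigma$. So \eqref{eq:bound} follows by induction.

By \eqref{eq:psi},
\[
q\frac{d\psi(b)}{dq}=\sum_{i\in I}qa_i\,\psi(L(-1)^{(i)}b).
\]
If $\kappa\leq1$, then $\rho_i=|q|$ for $i\in I$, and \eqref{eq:bound} bounds the right side by $C|y|/\rho(b)$. If $\kappa>1$, we rewrite the right side using \eqref{eq:virasoro}. The resulting operators change weights only in the factors $j\notin I$, where now $\rho_j=1$, so the same bound holds. Hence $|dy/d\log|q||\leq C|y|$ along rays. By Gr\"onwall's inequality, $\psi$ grows at most polynomially in the sector.

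The coordinate $z_1$ identifies $M^N$ with $\C^\times\times M_{0,N+2}$. Let $\overline S$ be the normalization of $\mathbb P^1\times\overline M_{0,N+2}$ in $S$. By \eqref{eq:virasoro} with $c=0$, rescaling all points by $\lambda$ multiplies $(\psi(b))_{b\in B}$ by $\lambda^A$ for a constant matrix $A$. This gives polynomial growth at the divisors $z_1=0,\infty$. The other boundary divisors lie over the divisors of $\overline M_{0,N+2}$, which are indexed by the sets $I$. The curves \eqref{eq:curve}, rescaled to make $z_1$ constant, provide transversal disks at their general points, and this rescaling preserves polynomial growth. So (D1) applies.
\end{proof}

\section{Convergence and regular singularities}\label{sec:conv}

\begin{theorem}\label{thm:main}
Let $V$ be a vertex operator algebra of CFT type, let $g_0,\dots,g_{N+1}$ generate a finite subgroup of $\Aut V$, and let $W_i,\W_i,\Y_i$ be as in Section~\ref{sec:setting}. Assume (i) or (ii). Then the following hold for all $w_i\in W_i$.
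\begin{enumerate}
\item[(1)] The multi-series \eqref{eq:product} converges absolutely when $|z_1|>\dots>|z_N|>0$.
\item[(2)] Its sum extends to a multivalued analytic function on $M^N$.
\item[(3)] Let $(\D^\times)^k\to M^N$ be a holomorphic map whose coordinates are meromorphic on $\D^k$. Every branch of the pullback of this function is a finite sum of terms
\[
\eta_1^{s_1}\cdots\eta_k^{s_k}(\log\eta_1)^{l_1}\cdots(\log\eta_k)^{l_k}\varphi(\eta),
\]
with $\varphi$ holomorphic on $\D^k$. In particular, every component-isolated singularity, in any linear coordinates, is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), take $K$ so large that $w=w_0\otimes\dots\otimes w_{N+1}\in T$. By the $L(0)$-conjugation formula, it suffices to prove (1) for $z_1=1$ and $\log z_1=0$. Put $q_i=\eta_i^t$, with $t$ such that the resulting map $(\D^\times)^{N-1}\to M^N$ lifts to $S$. Multiplication of formal series maps $\mathcal O\otimes_R\M$ to $\mathcal F|_{z_1=1}$, compatibly with derivatives.

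By Theorem~\ref{thm:regular} and (D2), the source has a basis whose image $y$ satisfies $q_i\,\partial y/\partial q_i=\Gamma_iy$ with constant matrices $\Gamma_i$. The coefficients of $y$ are polynomial in the logarithms, so $q_1^{s_1}\cdots q_{N-1}^{s_{N-1}}$ can occur in $y$ only if each $s_i$ is an eigenvalue of $\Gamma_i$. Thus the entries of $y$ are finite sums. The series $\phi(w)|_{z_1=1}$ is an $\mathcal O$-linear combination of them, which proves (1).

Summation is now an $R$-linear map from $\M$ to analytic functions that commutes with derivatives. In other words, it is a horizontal section of $\M^*$. It therefore continues along every path in $S$, which gives (2). For (3), replace the $\eta_i$ by powers so that the map lifts to $S$, and apply (D2).
\end{proof}

By \eqref{eq:compare}, assumption (i) holds if the twisted in-state modules are $C_2$-cofinite and the untwisted ones are $C_1$-cofinite. Together with part (a) below, this recovers both cases of \cite[Theorem 7.3]{T2}.

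\begin{corollary}\label{cor:C1}
Let $W_1,\dots,W_{N+1}$ be $C_1$-cofinite. Then (1)--(3) hold in each of these cases:
\begin{enumerate}
\item[(a)] the inequality \eqref{eq:spherical} holds;
\item[(b)] $V$ is strongly generated by homogeneous $G$-submodules $U$ with $h(U)=0$;
\item[(c)] $W_0$ is $C_1$-cofinite and $h(V_{(d)})=0$ for $1\leq d<r/2$.
\end{enumerate}
If $r\leq4$, in particular if $N=2$, then (c) holds as soon as $W_0$ is $C_1$-cofinite and $h(V_{(1)})=0$. The last condition holds, for example, if $G$ acts trivially on $V_{(1)}$.
\end{corollary}

\begin{proof}
In (a), $P_0=V_+$. In (b), Lemma~\ref{lem:strong} gives (i). In (c), the space $P$ of (ii) is $V_+$.
\end{proof}

\begin{example}
Part (a) applies to the $C_1$-cofinite modules of \cite[Proposition 8.4]{T2} for the affine vertex operator algebra of $\mathfrak{sl}_2$ at any noncritical level, twisted by the standard generators of any finite subgroup of $SO(3)$. Part (b) allows many twisted modules. If $s_1,\dots,s_n$ are the simple reflections of a finite real reflection group on $\mathfrak h=\C^n$, the tuple $(s_1,s_1,\dots,s_n,s_n)$ has $h(\mathfrak h)=0$. So (b) applies to the Heisenberg vertex operator algebra of $\mathfrak h$.
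\end{example}

\begin{remark}
For $r\geq5$, we do not know whether the conditions with $d\geq2$ can be dropped from (c).
\end{remark}

\section{Examples of divergent products}\label{sec:examples}

We say that a multi-series \emph{diverges everywhere} if its terms are unbounded at each point of $(\C^\times)^N$. The following is the converse of Corollary~\ref{cor:C1}(a).

\begin{theorem}\label{thm:diverge}
Let $N\geq2$, let $g_0,\dots,g_{N+1}$ have product $1$ and generate a finite group $G$, and suppose that \eqref{eq:spherical} fails. Then there are a vertex operator algebra $V$ of CFT type with a faithful $G$-action, and data as in Section~\ref{sec:setting}, such that all external and intermediate modules are $C_1$-cofinite and discretely graded, while \eqref{eq:product} diverges everywhere for some $w_i\in W_i$.
\end{theorem}

\begin{lemma}\label{lem:wild}
Let $F_0,F_1,\dots$ be series in real powers of $z_1,\dots,z_N$, infinitely many of them nonzero, such that each monomial occurs in only finitely many. Then $\sum_kc_kF_k$ diverges everywhere for some $c_k\in\C$.
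\end{lemma}

\begin{proof}
Choose $k_1<k_2<\cdots$ and monomials $m_l$ that occur in $F_{k_l}$ but in no $F_{k_{l'}}$ with $l'>l$. Choose the $c_{k_l}$ in turn so that the term of the sum with monomial $m_l$ has modulus at least $l$ whenever $1/l\leq|z_i|\leq l$ for all $i$. Let the other $c_k$ be zero.
\end{proof}

\subsection{Permutation orbifolds}

For $1\leq i\leq N$, let $X_i\to\mathbb P^1$ be the possibly disconnected cover with fiber $G$ and monodromies $\g_{i-1}^{-1},g_i,\g_i$ at $\infty,1,0$. We mark all points over $\infty,1,0$, with roots of $1/\zeta,\zeta-1,\zeta$ as local coordinates. The marked points in a fiber with monodromy $g$ are indexed by $\langle g\rangle\backslash G$.

Let $A$ be a vertex operator algebra of CFT type, and let $G$ permute the factors of $A^{\otimes G}$. Given $A$-modules $M_p$ for $p\in\langle g\rangle\backslash G$, the space $\bigotimes_pM_p$ is a $g$-twisted $A^{\otimes G}$-module, on which $L(0)$ acts as $o(g)^{-1}\sum_pL(0)^{(p)}$ plus a constant \cite{BDM}. Its contragredient is $\bigotimes_pM_p'$. Gui's theorem \cite{Gu} states that a trilinear form on three such modules has the duality property of Definition~\ref{def:TIO} if and only if it is an untwisted $A$-conformal block on $X_i$.

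We need two standard families of blocks on a connected compact Riemann surface with marked points $p$ and local coordinates $s_p$. Let $M(1)$ be the Heisenberg vertex operator algebra with a generator $a$ of norm $1$, and let $M(1,\mu)$ be its Fock module of momentum $\mu$, with lowest vector $e^\mu$.

\begin{itemize}
\item[(H)] Let $\eta$ be a differential with at most simple poles at the marked points and no other poles, with residues $\mu_p$. Wick's rule defines an $M(1)$-block $\Phi_\eta$ on $\bigotimes_pM(1,\mu_p)$ (see \cite[Chapter 9]{FB}). Its value on a monomial in the modes $a^{(p)}_{-n}$, $n>0$, applied to $\bigotimes_pe^{\mu_p}$ is a sum over partial pairings of the modes. A pair contributes a number independent of $\eta$, and an unpaired mode contributes $\operatorname{Res}_ps_p^{-n}\eta$.

\item[(L)] Let $A=\coprod_{\mu\in2\Z}M(1,\mu)$ be the lattice vertex operator algebra. There is an $A$-block on $\bigotimes_pA$ that is nonzero on $\bigotimes_pe^{\mu_p}$ whenever $\sum_p\mu_p=0$. Like every block, it vanishes when the momenta have nonzero sum.
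\end{itemize}

To see (L), note that $A$ is the even part of the vertex superalgebra of one complex fermion. Each theta characteristic $\delta$ gives a fermionic block, formed from the Pl\"ucker coordinates of the space of meromorphic sections of $\delta$ with poles at the marked points \cite{KNTY}. For $\sum\mu_p=0$, this block is nonzero on $\bigotimes e^{\mu_p}$ exactly when $H^0(\delta(\sum\mu_pp))=0$. For each $(\mu_p)$ this holds for some $\delta$, because the theta functions with half-integral characteristics have no common zero \cite[Chapter II, \S1]{Mu}. There are countably many $(\mu_p)$, so a generic linear combination of these blocks works for all of them.

Form a graph whose vertices are the components of $X_1,\dots,X_N$. For $1\leq i<N$, each element of $\langle\g_i\rangle\backslash G$ labels a point of $X_i$ over $0$ and a point of $X_{i+1}$ over $\infty$. We regard this pair as an \emph{edge of index $i$}. Topologically, $X$ is obtained by joining the $X_i$ with a tube for each edge. Since \eqref{eq:spherical} fails, $X$ has positive genus. So either the graph is a tree and some component has positive genus, or the graph has a cycle.

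\subsection{Proof of Theorem~\ref{thm:diverge} for a tree}

Take $V=M(1)^{\otimes G}$. Let $Z$ be a component of $X_i$ of positive genus. Since $N\geq2$, some edge $p$ joins $Z$ to a component $Z'$ of $X_{i'}$, where $i'=i\pm1$. Choose a holomorphic differential $\eta$ on $Z$ that is nonzero at $p$. On $Z'$, choose a point in each of the two marked fibers not containing $p$. Choose a differential $\eta'$ that is nonzero at $p$ and whose only poles are at most simple ones at these two points. Both differentials exist because the relevant linear systems have no base points.

If a pole of $\eta'$ lies on an edge, give the component at the other end a differential with the opposite residue there and one further simple pole, over $1$. Give $Z$ the differential $\lambda\eta$, where $\lambda\in\C$, and give all remaining components the zero differential. By (H), these choices define composable operators $\Y_1,\dots,\Y_N$ among twisted Fock modules. Each such module is generated from its lowest vector by negative modes of $V_{(1)}$, so it is $C_1$-cofinite and discretely graded. Let $w_0,\dots,w_{N+1}$ be the lowest vectors.

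Each matrix coefficient of $\Y_i$ is polynomial in $\lambda$. So $\Y_i=\sum_k\lambda^k\Y_{i,k}$, and every sum $\sum_kc_k\Y_{i,k}$ is a twisted intertwining operator. Let $F_k$ be the product \eqref{eq:product} formed with $\Y_{i,k}$. Each monomial occurs in finitely many $F_k$. By Lemma~\ref{lem:wild}, it remains to show that infinitely many $F_k$ are nonzero.

Let $l$ be the index of $p$. Consider the monomial to which $\W_l$ contributes the weight $k/o(\g_l)$ above its lowest weight, and the other intermediate modules contribute their lowest vectors. Let $b_k$ be its coefficient in $F_k$. In (H), a factor $\lambda^k$ requires $k$ unpaired modes on $Z$. At this weight they must all be of the form $a^{(x)}_{-1}$, where $x$ runs over the edges between $Z$ and $X_{i'}$. Hence $b_k$ is the value of the block on $X_{i'}$ on
\[
\frac1{k!}\Big(\sum_x\epsilon_x\,\eta(x)\,a^{(x)}_{-1}\Big)^k
\]
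applied to the lowest vectors. Here the $\epsilon_x$ are nonzero constants coming from the contragredient pairing. Wick's rule gives $\sum_kb_kt^k=\exp(\ell t+Qt^2)$ for constants $\ell$ and $Q$. Since the graph is a tree, $p$ is the only edge from $Z$ to $Z'$, and so $\ell=\epsilon_p\eta(p)\eta'(p)\neq0$. The exponential is therefore not a polynomial, and infinitely many $b_k$ are nonzero. \qed

\subsection{Proof of Theorem~\ref{thm:diverge} for a graph with a cycle}

Here we let arbitrarily large momenta run around the cycle. We enlarge the Heisenberg algebra so that the resulting infinite sum of Fock modules lies in a $C_1$-cofinite module.

Let $A$ be as in (L), and let $G$ act on $A^{\otimes G}\otimes A$ through the first factor. Vectors whose last factor lies in $M(1,2l)$ are said to have \emph{degree} $l$. Take the subalgebra
\[
V=\big(M(1)^{\otimes G}\otimes M(1)\big)\oplus\coprod_{l\geq1}A^{\otimes G}\otimes M(1,2l).
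\]
It is of CFT type, and $G$ acts faithfully on it. For $g\in G$, let $A_g=\big(\bigotimes_{p\in\langle g\rangle\backslash G}A\big)\otimes A$. This $g$-twisted module is graded by degree and by momentum $\mu=(\mu_p)$. For $k\leq k'$, let $W[g;k,k']$ be the subquotient $V$-module of $A_g$ consisting of all momenta in degrees $k,\dots,k'$, together with the momenta satisfying $|\mu_p|\leq2o(g)$ in degree $k-1$. It is discretely graded.

We check that $W[g;k,k']$ is $C_1$-cofinite. Modulo negative Heisenberg modes, it is spanned by the lowest vectors $v_{\mu,l}$ of momentum $\mu$ and degree $l$. Let $t=o(g)$, and write a given momentum as $\mu'=\mu+t\beta$ with $\beta_p\in2\Z$. We choose $\mu_p$ to have the sign of $\mu'_p$, with $0<|\mu_p|\leq2t$, and we take $\mu_p=0$ if $\mu'_p=0$. Then $\sum_p\beta_p\mu_p\geq2\sum_p|\beta_p|$.

Let $e^\beta\in A^{\otimes G}$ have the factor $e^{\beta_p}$ at every element of the coset $p$. On the $p$th factor of $A_g$, its vertex operator is a nonzero monomial times the normally ordered product of the $Y(e^{\beta_p},s)$ over the roots $s$ of $s^t=x$. Comparing weights, for $1\leq l\leq k'-k+1$ we get
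\[
Y(e^\beta\otimes e^{2l},x)\,v_{\mu,k-1}=C\,x^{\sum_p\beta_p\mu_p+4l(k-1)}\big(v_{\mu',k-1+l}+\text{higher powers of }x\big),\qquad C\neq0 .
\]
The exponent is nonnegative for all but finitely many $\mu'$. So all but finitely many of the lowest vectors lie in $C_1(W[g;k,k'])$.

Choose a cycle for which the largest index $j$ of an edge is as small as possible. Then the edges of index less than $j$ form a forest. Put momenta $\pm2$ on the edges of the cycle, with signs such that momentum is conserved at each vertex, and put momentum $0$ on all other edges. This defines a momentum $\mu^i$ of $A_{\g_i}$ for each $1\le i<N$, with $\mu^j\neq0$. Set
\[
W_i=W[g_i;1,N]\quad(0\leq i\leq j),\qquad\W_i=W[\g_i;i-j,0]\quad(1\leq i\leq j).
\]
For $i>j$, let $W_i$ and $\W_i$ be the parts of $A_{g_i}$ and $A_{\g_i}$ of momentum zero and degree zero, with the positive degrees of $V$ acting as zero. All these modules are $C_1$-cofinite and discretely graded.

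Use (L) on each component of $X_i$, and the vertex operator of $A$ on the last factor. This gives a twisted intertwining operator $\mathcal Z_i$ from $A_{g_i}\otimes A_{\g_i}$ to $A_{\g_{i-1}}$ that adds degrees. We define $\Y_i$ as follows.
\begin{itemize}
\item For $2\leq i\leq j$, the degrees in $W_i\otimes\W_i$ are at least $i-1-j$, and $\W_{i-1}$ contains all momenta in degrees $i-1-j,\dots,0$. Vectors of degree greater than $N$ in the first input, or greater than $0$ in the second, are sent to positive degrees. So $\mathcal Z_i$ induces an operator $\Y_i$.
\item For $i=1$, view $\mathcal Z_1$ as a trilinear form on $A_{g_0}\otimes A_{g_1}\otimes A_{\g_1}$. It vanishes unless the degrees add up to zero. So it induces a form on $W_0\otimes W_1\otimes\W_1$, and hence an operator $\Y_1$ with $\W_0=W_0'$.
\item Let $\Y_{j+1}=\sum_{k\geq0}c_k\pi_k\mathcal Z_{j+1}$, where $\pi_k$ projects onto momentum $k\mu^j$. The $\pi_k$ commute with the degree-zero part of $V$. The rest of $V$ annihilates both inputs and the degree-zero part of $\W_j$. So $\Y_{j+1}$ is a twisted intertwining operator for any $c_k$.
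\item For $i>j+1$, let $\Y_i$ be $\mathcal Z_i$ followed by the projection onto momentum zero.
\end{itemize}

Let each $w_i$ be the lowest vector of momentum zero and degree zero. The product \eqref{eq:product} has the form $\sum_kc_kF_k$, and only degree zero contributes to it. A conserved flow on a forest is determined by its sources, so only the momenta $k\mu^i$ contribute to $F_k$. Thus the leading coefficient of $F_k$ is a product of values of blocks on lowest vectors, and it is nonzero by (L). The order of $F_k$ in $q_j$ tends to infinity with $k$. Lemma~\ref{lem:wild} finishes the proof. \qed

\subsection{An affine example}

The last algebra is not simple, and both constructions choose from an infinite-dimensional space of intertwining operators. Neither feature is needed for divergence. The next example uses small denominators instead; see \cite{LF} for their role in instanton sums.

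\begin{proposition}\label{prop:affine}
Let $V$ be the universal affine vertex operator algebra of $\mathfrak{sl}_2$ at level $k$, with standard generators $E,F,H$. Let $g$ be the involution that fixes $H$ and negates $E$ and $F$. For a dense set of irrational $k>-2$, some product \eqref{eq:product} with $N=2$ and $\W_1=V$ diverges everywhere, although $V$ is simple and $W_0,\dots,W_3$ are irreducible, $C_1$-cofinite, discretely graded $g$-twisted modules.
\end{proposition}

\begin{proof}
Let $W^\pm$ be the $g$-twisted module induced from a vector $w^\pm$ with $H_0w^\pm=\pm\iu w^\pm$. It is $C_1$-cofinite and discretely graded by \cite[Proposition 8.4]{T2}. Spectral flow \cite{Li} identifies it with a Verma module of nonreal highest weight, which is irreducible for real $k>-2$ \cite{KK}. Thus $(W^+)'\cong W^-$, and we normalize $\langle w^-,w^+\rangle=1$.

For $v\in V_{(n)}$, put $\ell(v)=\langle w^-,v_{n-1}w^+\rangle$. This functional vanishes on vectors of nonzero $H_0$-weight. By \eqref{eq:borcherds}, if $a\in\mathfrak{sl}_2$ and $m\geq1$, then $\ell(a_{-m}v)$ is a linear combination of $\ell(v)$ and the $\ell(a_{j-m}v)$ with $j\geq1$. In particular, $\ell$ is polynomial in $k$ on PBW monomials.

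For irrational $k$, the algebra $V$ is simple and $V'\cong V$. Let $\Y_1$, from $W^+\otimes V$ to $W^+$, be obtained from the module structure by skew-symmetry. Let $\Y_2$, from $W^+\otimes W^-$ to $V$, be its contragredient \cite{H2}. On the vectors $w^\pm$, both restrict to $(-1)^n\ell$ on $V_{(n)}$, up to a nonzero constant. So \eqref{eq:product} is a nonzero monomial times
\[
\sum_{n\geq0}a_n(k)(z_2/z_1)^n,\qquad a_n(k)=\ell^{\mathsf T}\,\Gamma_n^{-1}\,\ell .
\]
Here $\Gamma_n$ is the Gram matrix of the invariant form on the PBW monomials of $H_0$-weight zero in $V_{(n)}$. Each $a_n$ is a rational function of $k$.

Let $k_0=-2+p/p'$ with $p\geq2$ and $p'\geq1$ coprime, and let $n=(p-1)p'$. At level $k_0$, the radical of the form is the maximal ideal of $V$, and it is generated by one singular vector of weight $n$ \cite{KW}. Its weight-$n$ space is thus an irreducible $\mathfrak{sl}_2$-module, so the kernel of $\Gamma_n(k_0)$ is a line $\C\chi$.

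If $\ell(\chi)=0$, the recursion above makes $\ell$ vanish on the whole ideal. Then the irreducible module $W^+$ is a twisted module for the simple quotient of $V$. This is impossible, because the irreducible highest weight modules of that quotient have rational highest weights \cite{AM}. So $\ell(\chi)\neq0$. The adjugate of $\Gamma_n(k_0)$ is a nonzero multiple of $\chi\chi^{\mathsf T}$, and hence $a_n$ has a pole at $k_0$.

For each $m$, the set of $k>-2$ at which some $a_n$ with $n\geq m$ has a pole or has modulus greater than $n!$ is therefore open and dense. By Baire's theorem, a dense set of irrational levels lies in all of these sets. At such a level the series diverges everywhere.
\end{proof}

\end{document}
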